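# Short proofs of the monotonicity formula and the kernel estimates for the fractional Sobolev energy on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caselli, Florit-Simon and Serra proved a monotonicity formula for stationary points of $[v]^2_{H^{s/2}(M)}+\int_M F(v)\,dV$ on a closed Riemannian manifold, for $s\in(0,2)$ and $F\ge0$. We give a short, self-contained proof. Everything needed about the extension problem comes from the Cauchy–Schwarz inequality in one variable, and the curvature enters through a single tensor in an exact identity. We also give a new proof of their other principal result, the local estimates for the singular kernel. One elliptic lemma replaces the study of the heat kernel, and the constants become independent of $s$.

## 1. Introduction

Monotonicity formulas are the starting point of blow-up analysis for nonlocal minimal surfaces and fractional phase transitions. On a manifold, one must first specify the fractional energy.

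Let $(M^n,g)$ be closed and connected, with $n\ge2$. Let $s\in(0,2)$ and $\sigma=s/2$. The energy has three descriptions.

(i) With the *heat kernel* $H_M$, put
$$K_s(p,q)=\frac{\sigma}{\Gamma(1-\sigma)}\int_0^\infty H_M(p,q,t)\frac{dt}{t^{1+\sigma}},\qquad [u]^2=\iint_{M\times M}(u(p)-u(q))^2K_s(p,q)\,dV_p\,dV_q .$$

(ii) With an orthonormal basis of *eigenfunctions*, $-\Delta\phi_k=\lambda_k\phi_k$, form $2\sum_k\lambda_k^\sigma\langle u,\phi_k\rangle^2$.

(iii) Among *extensions* $V$ of $u$ to $\widetilde M=M\times(0,\infty)$, with metric $\tilde g=g+dz^2$, minimize $2\beta_s\mathcal D(V)$, where
$$\mathcal D(V)=\int_{\widetilde M}z^{1-s}|\nabla V|^2,\qquad \beta_s=\frac{2^{s-1}\Gamma(\sigma)}{\Gamma(1-\sigma)} .$$

Proposition 3.2 shows that the three numbers agree. It also shows that the minimum is attained by the unique finite-energy solution $U$ of $\operatorname{div}(z^{1-s}\nabla U)=0$ with trace $u$.

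Fix a smooth $F\ge0$ and a normalizing constant $b>0$, and set
$$\mathcal E(v)=\frac{b}{2\beta_s}[v]^2+\int_MF(v)\,dV .$$

**Definition 1.1.** A function $u$ is *stationary* if $\mathcal E(u)<\infty$ and $\frac{d}{dt}\big|_{t=0}\mathcal E(u\circ\psi_t)=0$ for the flow $\psi_t$ of every smooth vector field. If $F\equiv0$, $s<1$ and $u=\chi_E-\chi_{E^c}$ is stationary, then $\partial E$ is an *$s$-minimal surface*.

On $\mathbb R^n$ we require these conditions only locally. For each ball $\Omega$, the fields are supported in $\Omega$, and $[\,\cdot\,]^2$ is replaced by the integral $[\,\cdot\,]_\Omega^2$ that omits $\Omega^c\times\Omega^c$. There $U$ is the Poisson extension (3.3).

Given $p_\circ\in M$, write $r=d_g(p_\circ,\cdot)$ and $d=\sqrt{r^2+z^2}$. Put $B_R=\{r<R\}\subset M$, and in $\widetilde M$ put $\widetilde B_R^+=\{d<R\}$ and $\partial^+\widetilde B_R^+=\{d=R\}$. The following is the main theorem of [CFS], stated there as Theorems 1.4 and 3.4.

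**Theorem 1.2 (Monotonicity formula).** *Let $u$ be stationary, and define*
$$\Phi(R)=\frac1{R^{n-s}}\Big(b\int_{\widetilde B_R^+}z^{1-s}|\nabla U|^2+\int_{B_R}F(u)\Big).$$
*There is $C=C(M)$ such that the following holds whenever $R_\circ\le\operatorname{inj}_M(p_\circ)/4$ and $|\mathrm{Sec}|\le K$ in $B_{R_\circ}$. The function $\Phi$ is locally absolutely continuous on $(0,R_\circ)$, the function $e^{C\sqrt KR}\Phi(R)$ is nondecreasing there, and for almost every $R<R_\circ$*
$$\Phi'(R)\ge-C\sqrt K\,\Phi(R)+\frac{s}{R^{n-s+1}}\int_{B_R}F(u)+\frac{2b}{R^{n-s}}\int_{\partial^+\widetilde B_R^+}z^{1-s}\langle\nabla U,\nabla d\rangle^2. \tag{1.1}$$
*There is also $R_{\max}(M,p_\circ)>0$ such that one can take $C=n+2$ when $R_\circ\le R_{\max}$.*

*For an $s$-minimal surface $\partial E$ in $\mathbb R^n$, (1.1) is an equality on $(0,\infty)$, with $K=0$ and $F\equiv0$. In that case $\Phi$ is constant if and only if $E$ is a cone with vertex $p_\circ$.*

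**Remark 1.3.** The choice $b=2\beta_s$ gives $\mathcal E=[v]^2+\int F(v)$, and $b=\beta_s$ gives the inequality printed in [CFS, Theorem 1.4]. The normalization varies within [CFS], so we treat every $b$. The constants in $\mathcal E$ and $\Phi$ have to match (Remark 3.4). As in the proof in [CFS], $K$ bounds the absolute value of the curvature, and $\Phi'$ is taken almost everywhere. Remark 3.5 discusses the dependence of $C$.

In $\mathbb R^n$ the formula is due to [CRS] for minimizing sets, to [CC] for semilinear equations, and to [MSW] for stationary sets.

### 1.1. Overview of the proofs

Section 3 contains the whole proof of Theorem 1.2. Section 2 is independent of it and proves the kernel estimates of [CFS, Theorem 2.13]. No result of [CFS] is used.

| Task | In [CFS] | Here |
|---|---|---|
| Energy, minimality and uniqueness of $U$ | Theorem 2.25, Proposition 3.2, Lemma 3.3: principal values, barriers, a density argument | Cauchy–Schwarz and an ODE (Lemma 3.1) |
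| Curvature errors | Lemmas 3.6 and 3.7: Hessian comparison, index form | Hessian comparison, applied once to the identity (3.5) |
| Smoothness of the energy along flows | Kernel estimates, Proposition 3.8, Lemma 3.10 | Not needed, and immediate (Remark 3.3) |
| Kernel estimates | Lemmas 2.14–2.18, Proposition 2.19: Gaussian bounds, Brownian motion, parabolic Harnack and Schauder estimates, a barrier | One interior elliptic estimate (Lemma 2.2) |

Several ideas are borrowed. Separation of variables in the extension problem goes back to [CS] and [ST], and [CFS] also uses it to compute the energy of $U$. The transfer of stationarity from $u$ to $U$ by minimality is the first step of the proof in [CFS]. The radial variation is classical; see [Pr], [MSW] and [CFS]. We keep these two steps and shorten what they rest on.

Section 2 combines Balakrishnan's resolvent formula [Ba], Agmon's extra variable [Ag], smooth families of quadratic forms [Ka], and Levi's freezing of coefficients. The closest earlier use of the resolvent is [ACM], which finds the leading singularity on a compact manifold from Hadamard's parametrix.

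## 2. The singular kernel on a Riemannian manifold

In this section $M$ need not be closed or complete, and $H_M$ is its minimal heat kernel. Euclidean balls are written $\mathcal B_R(x)$, or $\mathcal B_R$ when $x=0$. The letter $z$ denotes a vector of $\mathbb R^n$.

Let $\ell\ge1$. Following [CFS], a parametrization $\varphi:\mathcal B_R\to M$ of an open set satisfies the *flatness assumption of order $\ell$* if, in these coordinates,
$$\tfrac{99}{100}\,\mathrm{Id}\le(g_{ij})\le\tfrac{101}{100}\,\mathrm{Id},\qquad R^{|\alpha|}|\partial^\alpha g_{ij}|\le\tfrac1{100}\quad(1\le|\alpha|\le\ell).$$

**Theorem 2.1.** *Under this assumption, put $k(x,z)=K_s(\varphi(x),\varphi(x+z))$ and $A(x)=(g_{ij}(x))^{1/2}$. Let $\alpha_{n,s}|z|^{-n-s}$ be the kernel $K_s$ of $\mathbb R^n$. For $x,z\in\mathcal B_{R/4}$ with $z\ne0$, and $|\alpha|+|\beta|\le\ell$,*
$$\Big|k(x,z)-\frac{\alpha_{n,s}}{|A(x)z|^{n+s}}\Big|\le\frac{C(n)}{R\,|z|^{n+s-1}}, \tag{2.1}$$
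$$|\partial_x^\alpha\partial_z^\beta k(x,z)|\le\frac{C(n,\ell)}{R^{|\alpha|}|z|^{n+s+|\beta|}}, \tag{2.2}$$
$$R^n\sup_{q\notin\varphi(\mathcal B_R)}|\partial_x^\alpha K_s(\varphi(x),q)|+\int_{M\setminus\varphi(\mathcal B_R)}|\partial_x^\alpha K_s(\varphi(x),q)|\,dV_q\le\frac{C(n,\ell)}{R^{s+|\alpha|}}. \tag{2.3}$$

The factors $R^{-|\alpha|}$ are dictated by scaling. They are omitted in [CFS], where the proof is written for $R=1$.

### 2.1. Resolvent estimates

For $\lambda>0$ let
$$G(p,q)=G_\lambda(p,q)=\lambda\int_0^\infty e^{-\lambda t}H_M(p,q,t)\,dt .$$
We use only the basic properties of this function [Gr]. It is the kernel of $\lambda(\lambda-\Delta)^{-1}$, for the Laplacian with form domain $H_0^1(M)$. It is symmetric, nonnegative and smooth off the diagonal, and
$$(\lambda-\Delta)G(p,\cdot)=\lambda\delta_p,\qquad\int_MG(p,q)\,dV_q\le1. \tag{2.4}$$
Put $d\mu=\frac{\sin\pi\sigma}{\pi}\lambda^{\sigma-1}d\lambda$. Tonelli's theorem and Euler's reflection formula give
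$$K_s=\int_0^\infty G_\lambda\,d\mu,\qquad\int_0^\infty\frac{d\mu}{1+\lambda\varrho^2}=\varrho^{-s}. \tag{2.5}$$
So we look for bounds on $G$ at distance $\varrho$ that carry the factor $(1+\lambda\varrho^2)^{-1}$.

We quote one textbook estimate. Let $a$ be a symmetric matrix field on $\mathcal B_1\subset\mathbb R^N$ with $\Lambda^{-1}\le a\le\Lambda$ and $|Da|\le\Lambda$. If $w,f$ are smooth, $\operatorname{div}(aDw)=\operatorname{div}f$ and $2\le m<\infty$, then
$$\|w\|_{W^{1,m}(\mathcal B_{1/2})}\le C(N,m,\Lambda)\big(\|w\|_{L^1(\mathcal B_1)}+\|f\|_{L^m(\mathcal B_1)}\big). \tag{2.6}$$
This is in [GM, §7.1] with $\|Dw\|_{L^2}$ on the right. To pass to $\|w\|_{L^1}$, subtract the $H^1_0$ solution, then use local boundedness [HL, Theorem 4.1] and Caccioppoli's inequality.

**Lemma 2.2.** *Let $g_\xi$, for $\xi$ near $0\in\mathbb R^n$, be a smooth family of metrics on $\mathcal B_\varrho(x_0)$, with $\varrho\le1$. Assume that $\frac12\le g_0\le2$, and that at $\xi=0$ the derivatives of $g_\xi$ in $(\xi,x)$ up to order $\ell$ are bounded by $\Lambda$. Let $v(\xi,x)$ be smooth, with $\Delta_{g_\xi}v=\lambda v$. Then at $\xi=0$, for $|\alpha|+|\beta|\le\ell$,*
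$$|\partial_\xi^\alpha\partial_x^\beta v(x_0)|\le C(n,\ell,\Lambda)\,\frac{\varrho^{-n-|\beta|}}{1+\lambda\varrho^2}\,\Sigma,\qquad\Sigma=\sum_{|\gamma|\le\ell}\|\partial_\xi^\gamma v\|_{L^1(\mathcal B_\varrho(x_0))}.$$

*Proof.* Rescaling $x$ replaces $\lambda$ by $\lambda\varrho^2$ and preserves the hypotheses. So take $x_0=0$ and $\varrho=1$. The function $w=v\cos(\sqrt\lambda\,\tau)$ is harmonic for $g_\xi+d\tau^2$. Thus $\operatorname{div}(a_\xi Dw)=0$ in the unit ball of $\mathbb R^{n+1}$, where $a_\xi=\sqrt{\det g_\xi}\,\operatorname{diag}(g_\xi^{-1},1)$ depends on neither $\tau$ nor $\lambda$.

Consider the operators $\partial=\partial_\xi^\alpha\partial_x^\beta\partial_\tau^j$ with $|\alpha|+|\beta|\le\ell$ and $j\le2$. We show by induction on the order $i$ of $\partial$ that, at $\xi=0$,
$$\|\partial w\|_{W^{1,n+2}(\mathcal B_{2^{-i-1}})}\le C\Sigma .$$
By Leibniz's rule, $\operatorname{div}(a_0D\partial w)=\operatorname{div}f$. Here $f$ is a combination, with bounded coefficients, of terms $D\partial'w$ with $\partial'$ of lower order in the same family. Hence $\|f\|_{L^{n+2}}\le C\Sigma$ on $\mathcal B_{2^{-i}}$. Also $\|\partial w\|_{L^1}\le C\Sigma$ on that ball. This holds by definition of $\Sigma$ if $\partial$ involves only $\xi$, and by induction otherwise. Now (2.6) closes the induction.

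Morrey's inequality gives $|\partial w(0)|\le C\Sigma$. The lemma follows because $(1-\partial_\tau^2)w=(1+\lambda)v$ at $\tau=0$. ∎

### 2.2. From the resolvent to the singular kernel

*Proof of Theorem 2.1.* By scaling take $R=1$, and identify $\mathcal B_1$ with its image. Fix $\zeta\in C_c^\infty(\mathcal B_{3/4})$ with $\zeta=1$ on $\mathcal B_{2/3}$. The bounds below are locally uniform and $\mu$-integrable, so they also justify differentiating (2.5) under the integral.

**Step 1. Proof of (2.3).** Suppose $\mathcal B_\varrho(x)\subset\mathcal B_1$ does not contain $q$. Lemma 2.2, with no dependence on $\xi$, gives
$$|\partial_x^\alpha G(x,q)|\le\frac{C\varrho^{-n-|\alpha|}}{1+\lambda\varrho^2}\int_{\mathcal B_\varrho(x)}G(y,q)\,dV_y .$$
By (2.4), the last integral is at most $1$, and its integral over $q\in M$ is at most $C$. Taking $\varrho=\frac12$ and integrating against $\mu$ proves (2.3). Taking $q=y$ and $\varrho=|x-y|/3$ gives
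$$G(x,y)\le\frac{C|x-y|^{-n}}{1+\lambda|x-y|^2}\qquad(x\in\mathcal B_{1/2},\ y\in\mathcal B_1). \tag{2.7}$$

**Step 2. Proof of (2.2).** The idea is that moving both arguments of $G$ amounts to changing the metric. For small $\xi$, the map $T_\xi(y)=y+\zeta(y)\xi$ extends by the identity to a diffeomorphism of $M$. The metrics $g_\xi=T_\xi^*g$ satisfy the hypotheses of Lemma 2.2 on $\mathcal B_1$, with $\Lambda=\Lambda(n,\ell)$. Their resolvent kernels are $G^\xi(p,q)=G(T_\xi p,T_\xi q)$.

Fix $x,z$, and put $y_0=x+z$ and $\varrho=|z|/4$. For $f\in C_c^\infty(\mathcal B_\varrho(y_0))$, the function $v_\xi=\int G^\xi(\cdot,y)f(y)\,dy$ is the solution in $H^1_0(M)$ of
$$Q_\xi(v_\xi,w):=\int_M\big(v_\xi w+\lambda^{-1}\langle dv_\xi,dw\rangle_{g_\xi}\big)\,dV_{g_\xi}=\int fw\,dy\qquad\text{for all }w\in H^1_0(M).$$
Give $H_0^1(M)$ the scalar product $Q_0$, and write $Q_\xi=Q_0(L_\xi\,\cdot,\cdot)$. Then $L_\xi$ is smooth in $\xi$ and $L_0=\mathrm{Id}$. Differentiating the coefficients of $Q_\xi$ gives $\|\partial_\xi^\gamma L_\xi\|\le C$ at $\xi=0$ for $|\gamma|\le\ell$, uniformly in $\lambda$. Since $v_\xi=L_\xi^{-1}v_0$, at $\xi=0$ we get
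$$\|\partial_\xi^\gamma v_\xi\|_{L^2}\le\|\partial_\xi^\gamma v_\xi\|_{Q_0}\le C\|v_0\|_{Q_0}\le C\|f\|_{L^2}.$$

We now apply Lemma 2.2 twice. On $\mathcal B_\varrho(x)$, where $f$ vanishes, it gives $|\partial_\xi^\gamma v_\xi(x)|\le C\varrho^{-n/2}\|f\|_{L^2}$. By duality and Cauchy–Schwarz,
$$\|\partial_\xi^\gamma G^\xi(x,\cdot)\|_{L^1(\mathcal B_\varrho(y_0))}\le C .$$
Applied to $G^\xi(x,\cdot)$ on $\mathcal B_\varrho(y_0)$, it then gives
$$|\partial_\xi^\alpha\partial_y^\beta G^\xi(x,y_0)|\le\frac{C\varrho^{-n-|\beta|}}{1+\lambda\varrho^2}.$$
For $y$ near $y_0$ we have $G^\xi(x,y)=G(x+\xi,y+\xi)$. So the left side equals $|\partial_x^\alpha\partial_z^\beta[G(x,x+z)]|$, and (2.5) proves (2.2).

**Step 3. Proof of (2.1).** Keep $x$, $z$ and $y_0$, and write $\rho=|y-x|$. The constant metric $g(x)$ has Laplacian $\Delta_0=g^{ij}(x)\partial_{ij}$ and heat kernel $h_t(y)=(4\pi t)^{-n/2}e^{-|A(x)(y-x)|^2/4t}$. Put
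$$\bar G=\lambda\int_0^\infty e^{-\lambda t}h_t\,dt,\qquad\Pi=\lambda\int_0^\infty e^{-(\lambda+1)t}h_t\,dt .$$
Then $\int\bar G(y_0)\,d\mu=\alpha_{n,s}|A(x)z|^{-n-s}$ and $(\lambda+1-\Delta_0)\Pi=\lambda\delta_x$. Consequently
$$(\lambda-\Delta)(\zeta\Pi)=\lambda(\delta_x-f),\qquad\text{where }\ \lambda f=\zeta\Pi+\Delta(\zeta\Pi)-\zeta\Delta_0\Pi\ \text{ away from }x.$$
The Dirac mass is unchanged because the two metrics agree at $x$ and $|D\Pi|=O(\rho^{1-n})$.

Since $|g(y)-g(x)|\le C\rho$, we have $\lambda|f|\le C(\Pi+|D\Pi|+\rho|D^2\Pi|)$. Differentiate the Gaussian, and use $e^{-t}\le t^{-1/2}$ for $f$ and $1-e^{-t}\le t^{1/2}$ for $\bar G-\Pi$. This gives
$$|f|+|\bar G-\Pi|\le C\int_0^\infty e^{-\lambda t/2-\rho^2/8t}\,\frac{dt}{t^{(n+1)/2}}\le\frac{C\rho^{1-n}}{1+\lambda\rho^2}. \tag{2.8}$$
For the last inequality, put $t=\rho^2\tau$ and use $n\ge2$ together with $(1+\lambda\rho^2)e^{-\lambda\rho^2\tau/2}\le1+1/\tau$.

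Green's identity for $\zeta\Pi$ and $G(y_0,\cdot)$, whose poles are distinct, reads
$$G(y_0,x)-\Pi(y_0)=\int G(y_0,y)f(y)\,dV_y .$$
Where $|y-y_0|<|z|/2$ we have $\rho\ge|z|/2$, and we use (2.4) and (2.8). Elsewhere $|y-y_0|\ge(\rho+|z|)/5$, and we use (2.7) and (2.8). Adding the bound for $\bar G-\Pi$, we find
$$|G(y_0,x)-\bar G(y_0)|\le\frac{C}{1+\lambda|z|^2}\Big(|z|^{1-n}+\int_0^\infty\frac{d\rho}{(\rho+|z|)^n}\Big)\le\frac{C|z|^{1-n}}{1+\lambda|z|^2}.$$
Only $\ell=1$ was used, so $C=C(n)$. Integrating against $\mu$ proves (2.1). ∎

## 3. The energy and its stationary points

### 3.1. Equivalence of the three definitions

For $0<\nu<1$ put
$$I_\nu(z)=\int_0^\infty e^{-t-z^2/4t}\,t^{\nu-1}\,dt,\qquad\theta=\frac{I_\sigma}{\Gamma(\sigma)}.$$
Then $I_\nu(0)=\Gamma(\nu)$, and $I_\nu$ decays exponentially because $t+z^2/4t\ge(t+z)/2$. Differentiating and substituting $t\mapsto z^2/4t$ gives $I_\nu'=-(z/2)^{2\nu-1}I_{1-\nu}$. Using this for $\nu=\sigma$ and $\nu=1-\sigma$, we obtain
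$$(z^{1-s}\theta')'=z^{1-s}\theta,\qquad\theta(0)=1,\qquad\lim_{z\to0}z^{1-s}\theta'=-\beta_s^{-1}. \tag{3.1}$$

**Lemma 3.1.** *Let $\lambda\ge0$ and $\mathcal D_\lambda(f)=\int_0^\infty z^{1-s}(|f'|^2+\lambda|f|^2)\,dz$. If $\mathcal D_\lambda(f)<\infty$, then*
$$\lambda^\sigma|f(0)|^2\le\beta_s\mathcal D_\lambda(f).$$
*Equality holds for $f=c\,\theta(\sqrt\lambda z)$. This function is the only finite-energy solution of $(z^{1-s}f')'=\lambda z^{1-s}f$ with $f(0)=c$.*

*Proof.* We may take $f$ real. By Cauchy–Schwarz, $f(0)$ exists and $|f(z)-f(0)|\le Cz^\sigma$. The inequality and its equality case are trivial for $\lambda=0$, and scaling reduces the other cases to $\lambda=1$. By (3.1) and integration by parts,
$$\int_0^\infty z^{1-s}(f'\theta'+f\theta)\,dz=\beta_s^{-1}f(0).$$
Taking $f=\theta$ gives $\mathcal D_1(\theta)=\beta_s^{-1}$. For general $f$, the claim is now the Cauchy–Schwarz inequality.

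Let $w$ be the difference of two solutions, so that $w(0)=0$. If $w\not\equiv0$, then after a change of sign $w>0$ and $w'>0$ at some point. By the equation, $z^{1-s}w'$ is nondecreasing from that point on. Thus $z^{1-s}(w')^2\ge c'z^{s-1}$ for large $z$, with $c'>0$, and $w$ has infinite energy. ∎

Suppose $V\in H^1_{\rm loc}(\widetilde M)$ has $\mathcal D(V)<\infty$. By Cauchy–Schwarz, $\nabla V$ is integrable near $z=0$, and
$$\|V(\cdot,z)-V(\cdot,z')\|_{L^2}^2\le s^{-1}|z^s-z'^s|\,\mathcal D(V).$$
So $V$ has a trace in $L^2(M)$. It is the usual $W^{1,1}$ trace, and hence commutes with diffeomorphisms. Note also that $[u]<\infty$ implies $u\in L^2(M)$, since $K_s$ has a positive lower bound.

**Proposition 3.2.** *For $u=\sum u_k\phi_k\in L^2(M)$ we have $[u]^2=2\sum\lambda_k^\sigma u_k^2$. If this is finite, then $U=\sum u_k\theta(\sqrt{\lambda_k}z)\phi_k$ is the only finite-energy weak solution of $\operatorname{div}(z^{1-s}\nabla U)=0$ with trace $u$. Moreover, for every finite-energy $V$ with trace $v$,*
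$$[u]^2=2\beta_s\mathcal D(U),\qquad[v]^2\le2\beta_s\mathcal D(V). \tag{3.2}$$

*Proof.* Since $H_M$ is symmetric and has mass one,
$$\iint(u(p)-u(q))^2H_M(p,q,t)\,dV_p\,dV_q=2\langle u,u-e^{t\Delta}u\rangle=2\sum(1-e^{-\lambda_kt})u_k^2 .$$
Integrating against $\frac{\sigma}{\Gamma(1-\sigma)}t^{-1-\sigma}dt$ gives the first claim, by Tonelli's theorem.

Put $V_k(z)=\langle V(\cdot,z),\phi_k\rangle$. Parseval's identity gives $\mathcal D(V)=\sum\mathcal D_{\lambda_k}(V_k)$. Also, $V$ is a weak solution exactly when each $V_k$ solves the equation of Lemma 3.1 with $\lambda=\lambda_k$. The remaining claims follow by applying that lemma to each $k$. ∎

Each mode of $U$ can be made constant near $z=0$ and cut off at a large height $L$, with arbitrarily small error in energy. For the constant mode the error is $O(L^{-s})$. So $U$ lies in the completion of $C_c^\infty(M\times[0,\infty))$, and it is the extension used in [CFS].

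On $\mathbb R^n$, the same proof with the Fourier transform gives (3.2) for traces in $L^2$. The multiplier $\theta(z|\xi|)$ is an average of Gaussians. Inverting it gives the Poisson formula
$$U(x,z)=c_{n,s}\int_{\mathbb R^n}\frac{z^s\,u(y)}{(|x-y|^2+z^2)^{(n+s)/2}}\,dy, \tag{3.3}$$
which also defines $U$ for bounded $u$.

### 3.2. The monotonicity formula

*Proof of Theorem 1.2.* Let $R_*=\operatorname{inj}_M(p_\circ)$. On $B_{R_*}$ define the smooth tensor
$$S=\nabla^2(r^2/2)-g .$$
Pulling $S$ back to $\widetilde M$, we have $\nabla^2(d^2/2)=\tilde g+S$.

**Step 1. Stationarity of the extension.** Take $\eta\in C_c^\infty([0,R_*))$ constant near $0$, and let $\Psi_t$ be the flow of $Y=\eta(d)\nabla(d^2/2)$. The vertical component of $Y$ is $\eta(d)z$. Hence $\Psi_t$ restricts to a flow $\psi_t$ on $M$, and
$$z\circ\Psi_t=z\exp\int_0^t\eta(d\circ\Psi_\tau)\,d\tau .$$
Put
$$J(t)=b\,\mathcal D(U\circ\Psi_{-t})+\int_MF(u\circ\psi_{-t})\,dV .$$
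After a change of variables, $J(t)$ is the energy of the fixed pair $(U,u)$ for the metric $\Psi_t^*\tilde g$ and the weight $(z\circ\Psi_t)^{1-s}$. The metric and the ratio $(z\circ\Psi_t)/z$ are smooth up to $z=0$, and independent of $t$ outside a compact set. So $J$ can be differentiated under the integral sign. By (3.2),
$$J(t)-J(0)\ge\mathcal E(u\circ\psi_{-t})-\mathcal E(u). \tag{3.4}$$
The right side is $o(t)$, and $t$ takes both signs. Therefore $J'(0)=0$.

**Step 2. An exact identity.** Define
$$e(R)=R^{n-s}\Phi(R),\qquad P(R)=\int_{B_R}F(u),\qquad N(R)=b\int_{\widetilde B_R^+}z^{1-s}\langle\nabla U,\nabla d\rangle^2,$$
$$W(R)=b\int_{\widetilde B_R^+}z^{1-s}\big(|\nabla U|^2\operatorname{tr}S-2S(\nabla U,\nabla U)\big)+\int_{B_R}F(u)\operatorname{tr}S .$$
By the coarea formula, these functions are locally absolutely continuous on $[0,R_*)$ and vanish at $0$.

The variation of the metric is
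$$h:=\tfrac12\partial_t\big|_{t=0}\Psi_t^*\tilde g=\eta(d)\,(\tilde g+S)+\eta'(d)\,d\;\nabla d\otimes\nabla d .$$
At $t=0$, the derivative of $|\nabla U|^2$ is $-2h(\nabla U,\nabla U)$. The logarithmic derivative of the weight is $(1-s)\eta$. Those of the volume forms of $\widetilde M$ and $M$ are the respective traces of $h$. Since $(n+1)-2+(1-s)=n-s$, the equation $J'(0)=0$ becomes
$$\int_0^{R_*}\Big(\eta\,\big((n-s)e+sP+W\big)'+R\,\eta'\,(e-2N)'\Big)\,dR=0 .$$
Integrate the first term by parts. As $\eta'$ is an arbitrary element of $C_c^\infty(0,R_*)$, we get $R(e-2N)'=(n-s)e+sP+W$ almost everywhere. Equivalently,
$$R^{n-s+1}\Phi'(R)=2R\,N'(R)+sP(R)+W(R)\qquad\text{for a.e. }R<R_* . \tag{3.5}$$

**Step 3. The curvature term.** With $|S|$ the operator norm, $F\ge0$ gives
$$|W(R)|\le(n+2)\,e(R)\sup_{B_R}|S| .$$
Put $\kappa=\sqrt K\,r$. The Hessian comparison theorem [Le, Theorem 11.7] says that in $B_{R_\circ}$ the eigenvalues of $\nabla^2(r^2/2)$ are at most $\kappa\coth\kappa$, and at least $\kappa\cot\kappa$ where $\kappa<\pi$. Both bounds mean $1$ when $\kappa=0$. Hence $|S|\le\kappa$ where $\kappa\le1$. Where $\kappa>1$ we trivially have $|S|\le\kappa\sup_{B_{R_\circ}}|S|$. Thus
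$$|S|\le\Lambda\sqrt K\,r\quad\text{in }B_{R_\circ},\qquad\Lambda=\max\Big\{1,\sup_{B_{R_\circ}}|S|\Big\}.$$
Inserting this in (3.5) proves (1.1) with $C=(n+2)\Lambda$. Since $\Phi$ is locally absolutely continuous, $e^{C\sqrt KR}\Phi$ is nondecreasing.

The function $d_g^2$ is smooth near the compact set $\{(p,q):d_g(p,q)\le\operatorname{inj}_M(p)/4\}$. So $\Lambda$ is bounded in terms of $M$ alone. Since $S(p_\circ)=0$, we have $\Lambda=1$ when $R_\circ$ is below some $R_{\max}(M,p_\circ)>0$.

**Step 4. The Euclidean case.** Let $p_\circ=0$ and $u=\chi_E-\chi_{E^c}$. The total energy may be infinite, so we localize (3.4). Suppose $\operatorname{supp}\eta\subset[0,L)$. Choose $\zeta_j\in C_c^\infty(\mathbb R^n;[0,1])$ equal to $1$ on $B_j$. Then $u_j=\zeta_ju$ is in $L^2$ and $[u_j]<\infty$. Let $U_j$ be its extension.

For $j\ge2L$, differentiating (3.3) gives $|\nabla(U-U_j)|\le Cz^{s-1}j^{-s}$ in $\widetilde B_L^+$. So $U$ has finite energy there, and $U_j\to U$ in that energy. By (3.2),
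$$2\beta_s\big(\mathcal D(U_j\circ\Psi_{-t})-\mathcal D(U_j)\big)\ge[u_j\circ\psi_{-t}]^2-[u_j]^2 .$$
Neither side changes if we restrict $\mathcal D$ to $\widetilde B_L^+$ and replace $[\,\cdot\,]$ by $[\,\cdot\,]_{B_L}$. Replacing $u_j$ by $u$ then changes the right side by $O(j^{-s})$. Letting $j\to\infty$ gives (3.4) for the localized energies.

Steps 1 and 2 now apply with $S=0$, and (3.5) is the claimed equality. In particular, $\Phi$ is constant exactly when $\langle\nabla U,\nabla d\rangle\equiv0$, that is, when $U$ is invariant under dilations. Both the trace and (3.3) commute with dilations. So this happens exactly when $E$ is a cone, up to a null set. ∎

### 3.3. A note on the hypotheses and constants

**Remark 3.3.** On a closed manifold, the derivative in Definition 1.1 exists whenever $\mathcal E(u)<\infty$. By (3.2), $[u\circ\psi_{-t}]^2$ is the minimum of $2\beta_s\mathcal D(U+V)$ over $V$ with zero trace, with $\mathcal D$ computed in the metric $\psi_t^*g+dz^2$. These quadratic forms are coercive and smooth in $t$ on one Hilbert space, so the minimum is smooth in $t$. The potential term is smooth by a change of variables.

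**Remark 3.4.** The constants in $\mathcal E$ and $\Phi$ must agree. On $\mathbb R^n/(2\pi\mathbb Z)^n$, the function $u=\cos x_1$ is stationary if $F(v)=(b/\beta_s)(2-v^2)$ near $[-1,1]$. Replace $b$ by $b'$ in $\Phi$ and (1.1), and take $K=0$. By (3.5), the left side of (1.1) minus the right side equals $(1-b'/b)R^s(R^{-n}P)'$. For small $R$, the last factor is negative when $p_\circ$ maximizes $F(u)$ and positive when $p_\circ$ minimizes it. So (1.1) forces $b'=b$.

**Remark 3.5.** Theorem 1.2 gives the range $R_\circ\le\operatorname{inj}_M(p_\circ)/4$ of [CFS, Theorem 1.4], and the dimensional constant below $R_{\max}$ of [CFS, Theorem 3.4]. A remark following the latter asserts that a dimensional constant works on the whole range. The argument given there uses $\operatorname{inj}_M(p_\circ)/4<K^{-1/2}$, which fails on hyperbolic surfaces of large injectivity radius. We do not claim that additional assertion.

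It does hold, with $C=3(n+2)$, if $|\mathrm{Sec}|\le K$ on $B_{2R_\circ}$. Given $q\in B_{R_\circ}$, extend the geodesic from $p_\circ$ to $q$ to twice its length, ending at $q'$. The function $r+d_g(q',\cdot)$ is smooth near $q$ and minimal at $q$. The upper Hessian bound for $d_g(q',\cdot)$ therefore gives $r\nabla^2r\ge-\kappa\coth\kappa$ at $q$. Hence $|S|\le1+\kappa\coth\kappa\le3\kappa$ wherever $\kappa\ge1$.
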